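\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Subadditivity over surfaces]{A short proof of the subadditivity of Kodaira dimension over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cao's theorem on Iitaka's conjecture for klt pairs over a base of dimension at most two. It rests on an elementary fact: up to scalars, a space of log $m$-canonical forms with $m\geq 3$ has only finitely many linear isometries.
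\end{abstract}
\maketitle

\section{Introduction}

By a \emph{fibration} we mean a surjective morphism $p:X\to Y$ with connected fibers between complex projective manifolds. We write $F$ for a very general fiber. Iitaka's conjecture is the inequality $\kappa(X)\geq\kappa(F)+\kappa(Y)$. Our purpose is to give a simpler proof of the following theorem of J.~Cao \cite{Cao18}, which extends results of Y.~Kawamata \cite{Kaw82} and C.~Birkar \cite{Bir09}.

\begin{theorem}\label{main}
Suppose that $p:X\to Y$ is a fibration with $\dim Y\leq 2$, and that $\Delta$ is an effective $\bQ$-divisor such that $(X,\Delta)$ is klt. Then, with $\Delta_F=\Delta|_F$,
\[
\kappa(K_X+\Delta)\geq\kappa(K_F+\Delta_F)+\kappa(Y).
\]
\end{theorem}

Cao's proof quotes subadditivity in three situations: over curves, over abelian varieties, and when a direct image has big determinant \cite{Kaw82,CP17}. Over a K3 surface it also needs the decomposition theorem for Ricci-flat orbifolds \cite{Cam04}, which controls the fundamental group of the complement of some $(-2)$-curves, and an induction on $\dim X$ through the Iitaka fibration. Proofs over an arbitrary base have recently been announced by OpenAI \cite{OAI26a,OAI26b} and, for $\Delta=0$, by Fu and Xiao \cite{FX26}. The strategy, as presented in \cite{FX26}, combines the relative Iitaka fibration, a bigness theorem for adjoint Hodge line bundles, and subadditivity for fibers of log general type.

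None of these results is used below, nor is any other case of the conjecture. Apart from classical material, such as resolution, flattening and the theory of surfaces, we need two theorems. One is the Ohsawa--Takegoshi theorem. The other is the numerical invariance of $\kappa(K_X+\Delta)$ \cite{CKP12}, which is superfluous over a K3 surface.

\medskip

Here is the plan. The fibers of $E_m=p_*\cO_X(m(K_{X/Y}+\Delta))$ carry the pseudonorm $\|s\|=(\int|s|^{2/m})^{m/2}$ and a hermitian metric $h$ derived from it. The hard case of the theorem is the one where $h$ is flat on a Zariski open set $U\subset Y$. We settle it with no information on $\pi_1(U)$, by means of two observations.
\begin{itemize}
\item For $m\geq3$, the linear isometries of $\|\cdot\|$ form a finite group modulo scalars (Proposition \ref{finite}).
\item Parallel transport for $h$ preserves $\|\cdot\|$ (Proposition \ref{parallel}).
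\end{itemize}
So the projective monodromy is finite, and its invariant polynomials give enough sections on $X$. All the remaining cases are covered by a single application of the extension theorem.

\medskip

The two observations are the new part of the proof. Isometries of these pseudonorms were studied by Royden \cite{Roy71} for curves, and by Chi and Yau \cite{CY08} in higher dimension, with a view to Torelli theorems; Royden already examines the functions $t\mapsto\|s_0+ts_1\|$. Extracting roots of pluricanonical forms is borrowed from the proof that pluricanonical representations are finite \cite[\S14]{Uen75}. From \cite{Cao18} we keep three ideas: the Zariski decomposition of the determinant, the extension of bounded parallel sections, and the extension from the fibers of an elliptic fibration. The fiber product trick is Viehweg's \cite{Vie83}, and is used in a similar way in \cite{CP17}.

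\section{Preparation}

Metrics on line bundles are written $e^{-\varphi}$ in terms of local weights $\varphi$. A \emph{ball} in a manifold is a Euclidean ball that is relatively compact in some chart, and $\av_B$ denotes the mean value over a ball $B$. An upper semicontinuous function that satisfies the sub-mean value inequality on all small balls, in all charts, is plurisubharmonic (psh). These are the two theorems that we quote.

\begin{theorem}[Ohsawa--Takegoshi]\label{OT}
Let $f:X\to Z$ be a projective surjective map of complex manifolds with connected fibers, and let $z$ be a regular value. Let $L$ be a line bundle on $X$ with a psh weight $\varphi$, and let $u\in H^0(X_z,K_{X_z}+L)$ be a nonzero section with $\int_{X_z}|u|^2e^{-\varphi}<\infty$.
\begin{enumerate}
\item[(a)] \textup{(\cite{Blo13,GZ15}; see \cite[Thm 14.4]{HPS18})} If $Z$ is a Euclidean ball centered at $z$, then $u$ extends to a section $\tilde u$ of $K_{X/Z}+L$ with
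\[
\av_{t\in Z}\int_{X_t}|\tilde u|^2e^{-\varphi}\leq\int_{X_z}|u|^2e^{-\varphi}.
\]
\item[(b)] \textup{(see \cite[\S2.3]{Den21})} If $Z$ is projective, then $u$ extends to a section of $K_X+L+f^*A$, where $A$ is an ample line bundle that depends only on $Z$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[\S3]{CKP12}}]\label{CKP}
Let $X$ be a projective manifold, let $(X,\Delta)$ be a klt pair with $\Delta$ an effective $\bQ$-divisor, and let $\rho$ be a numerically trivial $\bQ$-line bundle. Then $\kappa(K_X+\Delta)\geq\kappa(K_X+\Delta+\rho)$.
\end{theorem}

For the rest of this section, $p:X\to Y$ is any fibration, and $\Delta$ is an effective $\bQ$-divisor that is klt \emph{on the general fiber}. Put
\[
D=K_{X/Y}+\Delta,\qquad E_m=p_*\cO_X(mD).
\]
Fix $m\geq3$ such that $m\Delta$ is integral and $E:=E_m\neq0$. Choose a dense Zariski open set $Y_0\subset Y$ over which $p$ is smooth, the pairs $(X_y,\Delta|_{X_y})$ are klt and have a simultaneous log resolution, and $E$ is a vector bundle with fibers $E_y=H^0(X_y,mD)$.

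Let $\varphi_\Delta$ be the canonical singular weight of $\Delta$. For $y\in Y_0$, $x\in X_y$ and $s\in E_y$, set
\[
\|s\|^{2/m}=\int_{X_y}|s|^{2/m}e^{-\varphi_\Delta},\qquad
\beta(x)=\log\max_{s\in E_y,\ \|s\|=1}|s(x)|^2 .
\]
Then $\beta$ is a weight on $mD$, and $\varphi_L=(1-\frac1m)\beta+\varphi_\Delta$ is a weight on $L=mD-K_{X/Y}$. The Narasimhan--Simha metric on $E|_{Y_0}$ is
\[
|s|_h^2=\int_{X_y}|s|^2e^{-\varphi_L}.
\]
The next statement collects known consequences of Theorem \ref{OT}(a), from \cite{BP10,GZ15,PT18,CP17,HPS18}. We derive them in the appendix.

\begin{theorem}\label{pos}
In this setting the following hold.
\begin{enumerate}
\item[(i)] Both $\|\cdot\|$ and $h$ are continuous on $E|_{Y_0}$, and $|s|_h\leq\|s\|$.
\item[(ii)] If $B\subset Y$ is a ball centered at $y\in Y_0$, every $s\in E_y$ extends to a section $S\in H^0(B,E)$ with $\av_B\|S\|^{2/m}\leq\|s\|^{2/m}$.
\item[(iii)] The weight $\beta$ extends to a psh weight on $X$. In particular, for a smooth metric on $mD$ we have $\sup_{X_y}|s|\leq c\|s\|$, with $c$ independent of $y\in Y_0$ and $s\in E_y$.
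\item[(iv)] Near any point at which $E$ is locally free, $h$ is bounded below by a smooth metric. The metric $\det h$ extends to a metric on the line bundle $\det E$ over $Y$, with Chern current $T_m\geq0$. On any open subset of $Y_0$ where $T_m=0$, the bundle $(E,h)$ is hermitian flat.
\end{enumerate}
\end{theorem}

We come to the two observations. The first concerns a single fiber.

\begin{proposition}\label{finite}
Let $y\in Y_0$ and $V=E_y$, and let $G\subset GL(V)$ be the group of linear maps that preserve $\|\cdot\|$. Then $G\cap SL(V)$ is finite.
\end{proposition}

\begin{proof}
Put $q=2/m<1$. We regard the elements of $V$ as meromorphic $m$-canonical forms on $X_y$, so that $\|s\|^q=\int_{X_y}|s|^q$.

The group $G\cap SL(V)$ is a compact Lie group. Suppose that it is infinite. A nonzero element of its Lie algebra is traceless and diagonalizable with imaginary eigenvalues, so it has eigenvectors $s_0,s_1$ with different eigenvalues. It follows that
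\[
u(t)=\int_{X_y}|s_0+ts_1|^q,\qquad t\in\bC,
\]
depends only on $|t|$. We show that $v(x)=u(e^x)$, $x\in\bR$, is an \emph{exponential polynomial}, that is, a finite linear combination of functions $x^ke^{ax}$ with $k\geq0$ and $a\in\bC$.

Let $\eta\neq0$ be a rational form of top degree on $X_y$. Adjoin an $m$-th root $\theta$ of $(s_0+ts_1)/\eta^m$ to the function field of $X_y\times\bP^1$, and let $W\to X_y\times\bP^1$ be a smooth projective model of the extension, of degree $d$. For $t$ outside a finite set, $W\to\bP^1$ is smooth over $t$, and the form $\omega_t=\theta\eta|_{W_t}$ satisfies
\[
\int_{W_t}|\omega_t|^2=d\cdot u(t)<\infty .
\]
Hence $\omega_t$ has no poles. After enlarging the finite set, the forms $\omega_t$ vary holomorphically with $t$, and so do the coordinates $f_j(t)$ of their cohomology classes in a locally constant basis. The integral above is a cup product. Therefore $u=\sum c_{jk}f_j\overline{f_k}$ locally, a finite sum with constant coefficients.

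Given $x_0\in\bR$, choose $t_0$ outside the finite set with $|t_0|=e^{x_0}$. The formula for $u$ shows that $v$ is real analytic near $x_0$. Moreover, for small $a,b\in\bC$,
\[
v\Bigl(x_0+\frac{a+b}2\Bigr)=\sum c_{jk}\,f_j(t_0e^a)\,\overline{f_k(t_0e^{\bar b})},
\]
because both sides are holomorphic in $(a,b)$ and agree when $b=\bar a$. Differentiating in $b$ at $b=0$, we see that the germs at $x_0$ of all the derivatives of $v$ lie in one finite-dimensional space. So $v$ satisfies a linear differential equation with constant coefficients near $x_0$, and by analyticity on all of $\bR$. Thus $v$ is an exponential polynomial.

The same is then true of
\[
w(x)=e^{-qx}\bigl(v(x)-u(0)\bigr)=\int_{X_y}\bigl(|e^{-x}s_0+s_1|^q-|e^{-x}s_0|^q\bigr).
\]
Since $q<1$, the integrand is at most $|s_1|^q$ in absolute value, and it tends to $0$ almost everywhere as $x\to-\infty$. Dominated convergence gives
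\[
w(-\infty)=0,\qquad w(+\infty)=\|s_1\|^q>0 .
\]
But an exponential polynomial with finite limits at both ends is constant. Indeed, the span of its translates has a basis of functions $x^ke^{ax}$, and among these only $1$ has two finite limits. This is a contradiction.
\end{proof}

\begin{proposition}\label{parallel}
If $(E,h)$ is hermitian flat on a dense Zariski open set $U\subset Y_0$, then parallel transport in $U$ preserves $\|\cdot\|$.
\end{proposition}

\begin{proof}
Fix $y_0\in U$, put $V=E_{y_0}$, and let $H$ be the unitary group of $(V,h)$. Over a simply connected domain in $U$, choose a parallel family of unitary maps $\tau_y:E_y\to V$. For $g\in H$ let
\[
\psi_g(y)=\max\{\|g\tau_ys\| : s\in E_y,\ \|s\|=1\}.
\]
This is positive and continuous in $(g,y)$. Since $|s|_h\leq\|s\|$, it is at most the maximum of $\|\cdot\|$ on the unit sphere of $(V,h)$.

The function $\log\psi_g$ is psh. To see this, let $s$ attain the maximum at $y$, and let $S$ be the extension given by Theorem \ref{pos}(ii) on a small ball $B$ centered at $y$. Jensen's inequality gives $\av_B\log\|S\|\leq0$. The function $\log\|\cdot\|$ is psh on $V$, since an integral of log-psh functions is log-psh. Hence
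\[
\log\psi_g(y)\leq\av_B\log\|g\tau S\|\leq\av_B\log\psi_g+\av_B\log\|S\|\leq\av_B\log\psi_g .
\]

The Haar average $\int_H\psi_g\,dg$ does not depend on the choice of $\tau$. It is therefore a bounded psh function on all of $U$. It extends to $Y$, so it is constant. This forces each of the psh functions $\psi_g$ to be pluriharmonic. Then
\[
0\leq i\partial\bar\partial\log\psi_g=-\psi_g^{-2}\,i\partial\psi_g\wedge\bar\partial\psi_g ,
\]
so $\psi_g$ is constant. Taking $\tau_{y_0}=\mathrm{id}$ and $g=1$, we find that parallel transport to $y_0$ within a simply connected domain does not increase $\|\cdot\|$. As $y_0$ is arbitrary, the same holds for the inverse transport.
\end{proof}

Finally we record the form of Theorem \ref{OT}(b) that we need; compare \cite[\S2]{Cao18}.

\begin{proposition}\label{ext}
Let $\pi:Y\to Z$ be either the identity or a fibration from a surface to a curve, and let $A$ be the line bundle on $Z$ given by Theorem \ref{OT}(b). Let $M$ be a pseudo-effective line bundle on $Y$. If the fibers $Y_z$ are curves, assume that $\det E\cdot Y_z=M\cdot Y_z=0$. Then, for almost every $z\in Z$, every section of $E\otimes\cO_Y(K_Y+M+\pi^*A)$ on $Y_z$ extends to $Y$.
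\end{proposition}

\begin{proof}
Fix a psh weight $\varphi_M$ on $M$. For almost every $z$, the maps $\pi$ and $\pi\circ p$ are smooth over $z$, the fiber $Y_z$ meets $Y_0$, the sheaf $E$ is locally free near $Y_z$, and $\varphi_M\not\equiv-\infty$ on $Y_z$.

For such $z$, the metric $he^{-\varphi_M}$ is bounded on $Y_z\cap Y_0$. This is clear if $Y_z$ is a point. If it is a curve, then $\det h$ and $e^{-\varphi_M}$ restrict to semipositive metrics on line bundles of degree zero, so these restrictions are smooth. As $h$ is bounded below and has bounded determinant, it is bounded above.

A section on $Y_z$ defines a section of $K_X+L+p^*(M+\pi^*A)$ on $p^{-1}(Y_z)$. By the bound just proved and Fubini's theorem, it is square integrable for the psh weight $\varphi_L+p^*\varphi_M$. Now apply Theorem \ref{OT}(b) to $\pi\circ p$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
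Write $\kappa_F=\kappa(K_F+\Delta_F)$. We may assume that $\kappa_F\geq0$, $\kappa(Y)\geq0$ and $\dim Y\geq1$. Curves and surfaces are treated together; the result for curves is used once in the proof for surfaces.

We may also assume the following, for sufficiently divisible $n$:
\begin{equation}\label{hartogs}
\begin{gathered}
\text{a section of $n(K_X+\Delta)$ defined over the complement}\\
\text{of a subset of codimension two in $Y$ extends to $X$.}
\end{gathered}
\end{equation}
Indeed, flattening \cite[Lemma 7.3]{Vie83} gives a birational model $\hat X\to\hat Y$ of $p$, with a log resolution $\mu:\hat X\to X$, such that every divisor whose image in $\hat Y$ has codimension two is $\mu$-exceptional. Write $K_{\hat X}+\hat\Delta=\mu^*(K_X+\Delta)+R$, with $\hat\Delta\geq0$ klt and $R\geq0$ exceptional. The three Kodaira dimensions are unchanged, and \eqref{hartogs} holds for the new model by Hartogs' theorem on $X$.

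Fix $m\geq3$ such that $m\Delta$ is integral and $|m(K_F+\Delta_F)|$ defines a map with image of dimension $\kappa_F$. For every multiple $n$ of $m$, the line bundle $\det E_n$ is pseudo-effective by Theorem \ref{pos}(iv). Choose finitely many multiples $m_1=m,m_2,\dots$ such that the classes of the $\det E_{m_i}$ span the same subspace of $H^2(Y,\bQ)$ as those of all the $\det E_n$. Let $m_0$ be a common multiple of the $m_i$, and set
\[
\lambda=\sum_{i\geq1}\frac{m_0}{m_i}\det E_{m_i}.
\]
Let $K_Y+\lambda=P+N$ be the Zariski decomposition. Here $P$ is a nef $\bQ$-divisor, $N\geq0$ has negative definite intersection matrix, and $P\cdot N=0$. On a curve we take $N=0$.

\medskip
\noindent\emph{Case 1: $P$ is numerically trivial.}

The only closed positive current in the class of $N$ is $[N]$ \cite[\S\S3--4]{Bou04}. So every effective $\bQ$-divisor $C\sim_\bQ K_Y$ satisfies
\[
[C]+\sum_{i\geq1}\frac{m_0}{m_i}T_{m_i}=[N].
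\]
Thus $C$ is unique, which means that $\kappa(Y)=0$. Also $T_m=[N']$ for a divisor $N'$ supported on $N$. Its coefficients are rational because the intersection matrix of $N$ is invertible. Choose $b\geq1$ with $bN'$ integral. Then $(\det h)^b$ defines a smooth flat metric on the line bundle $\rho=b\det E_m-bN'$ over $Y$.

By Theorem \ref{pos}(iv), $E_m$ is hermitian flat on $U=Y_0\setminus\Supp N$. Let $V$ be its fiber at a very general point $y_0$, and let $r=\dim V$. By Proposition \ref{parallel}, the monodromy lies in the isometry group $G$ of $(V,\|\cdot\|)$. By Proposition \ref{finite}, the group $G_1=G\cap SL(V)$ is finite.

Let $Q\in\Sym^{rb\ell}V$ be $G_1$-invariant. Every $g\in G$ is a scalar multiple of an element of $G_1$, so $gQ=(\det g)^{b\ell}Q$. Hence $Q$ extends to a parallel section of $\Sym^{rb\ell}E_m\otimes\cO_Y(-\ell\rho)$ on $U$. Multiplication turns this into a section of
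\[
\ell\,(rbmD-p^*\rho)\qquad\text{on }p^{-1}(U).
\]
On each fiber $X_y$, this section is a fixed polynomial in a parallel translate of a basis of $V$, times a vector of fixed length in $\cO_Y(-\ell\rho)$. It is therefore bounded, by Proposition \ref{parallel} and Theorem \ref{pos}(iii). So it extends to $X$.

The invariants $Q$, for all $\ell\geq0$, generate the ring of invariants of a finite group, namely the product of $G_1$ with the $rb$-th roots of unity. So $\Sym V$ is integral over this ring. Their images in the section ring of $mD|_{X_{y_0}}$ thus have the same transcendence degree, which is $\kappa_F+1$ by the choice of $m$. We conclude that $\kappa(rbmD-p^*\rho)\geq\kappa_F$. Since $K_Y$ is $\bQ$-effective, Theorem \ref{CKP} gives
\[
\kappa(K_X+\Delta)\geq\kappa\Bigl(D+p^*K_Y-\frac1{rbm}\,p^*\rho\Bigr)\geq\kappa_F .
\]

\medskip
\noindent\emph{Case 2: $P$ is not numerically trivial.}

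If $P$ is big, let $\pi:Y\to Z$ be the identity. Otherwise $Y$ is a surface and $P\cdot(K_Y+\lambda)=P^2=0$. As $K_Y$ and the $\det E_{m_i}$ are pseudo-effective, $P$ is orthogonal to each of them, and hence to every $\det E_n$. By the classification of surfaces (Lemma \ref{surf}), $P$ is numerically a positive multiple of the fiber of an elliptic fibration, which we take as $\pi:Y\to Z$.

Let $A$ be the line bundle on $Z$ given by Theorem \ref{OT}(b). In both situations $\dim Z\geq\kappa(Y)$, the bundle $K_Y$ is trivial on a general fiber $Y_z$, and
\[
M_j=j(K_Y+\lambda)-2\pi^*A
\]
is pseudo-effective for $j\gg0$. Put $f=\pi\circ p$. A very general fiber $X_z$ of $f$ satisfies
\begin{equation}\label{fiber}
\kappa\bigl((K_X+\Delta)|_{X_z}\bigr)\geq\kappa_F\geq0 .
\end{equation}
This is trivial if $Z=Y$. Otherwise it is the theorem for $X_z\to Y_z$, whose base is a curve.

\begin{claim}
There are a fibration $p':X'\to Y$, an effective $\bQ$-divisor $\Delta'$ that is klt on the general fiber, and integers $d,k\geq1$, with $m_0\mid k$ and $k\Delta'$ integral, that have the following property. For every $j\geq1$ there is, outside a subset of codimension two in $Y$, an inclusion of sheaves of the same rank
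\begin{equation}\label{incl}
E':=p'_*\cO_{X'}\bigl(jk(K_{X'/Y}+\Delta')\bigr)\subset E_n^{\otimes d}\otimes\cO_Y(-j\lambda),\qquad n=j(k+m_0).
\end{equation}
\end{claim}

Assume the claim for the moment. Take $j$ so large and divisible that $M_j$ is pseudo-effective and, by \eqref{fiber}, $\pi_*E_n\neq0$. Then $E_n|_{Y_z}$ has a nonzero section $\sigma$ for general $z$.

The inclusion \eqref{incl} is an isomorphism along a general $Y_z$. This is clear if $Y_z$ is a point. If it is a curve, the right side has degree zero on it, while $\det E'$ is pseudo-effective by Theorem \ref{pos}(iv). So $\det E'\cdot Y_z=0$, and the determinant of the inclusion has no zero on $Y_z$.

We may therefore regard $\sigma^{\otimes d}$ as a section on $Y_z$ of
\[
E'\otimes\cO_Y(K_Y+M_j+\pi^*A)\subset E_n^{\otimes d}\otimes\cO_Y\bigl((j+1)K_Y-\pi^*A\bigr).
\]
It extends to $Y$ by Proposition \ref{ext}, applied to $(X',\Delta')$. The multiplication map $E_n^{\otimes d}\to E_{dn}$ then gives a section of
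\[
dnD+(j+1)p^*K_Y-f^*A
\]
over the complement of a subset of codimension two in $Y$. This section is nonzero, since it restricts to $\sigma^d$ on $X_z$. Now $dn\geq j+1$ and $K_Y$ is $\bQ$-effective. Multiplying a power of the section by a pluricanonical form of $Y$, we obtain, over the same open set, a nonzero section $u$ of $a(K_X+\Delta)-cf^*A$ for some $a,c\geq1$.

We finish with a standard argument of Fujita. Take $e$ sufficiently divisible and then $\ell\gg0$. The sheaf $f_*\cO_X(e(K_X+\Delta))\otimes\cO_Z(\ell cA)$ is the tensor product of a globally generated sheaf and a very ample line bundle. By \eqref{fiber}, the linear system $|e(K_X+\Delta)+\ell cf^*A|$ therefore defines a map with image of dimension at least $\kappa_F+\dim Z$. Multiplying its sections by $u^\ell$ and using \eqref{hartogs}, we get
\[
\kappa(K_X+\Delta)\geq\kappa_F+\dim Z\geq\kappa_F+\kappa(Y).\qedhere
\]
\end{proof}

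It remains to prove the claim, which is Viehweg's fiber product construction.

\begin{proof}[Proof of the claim]
Let $r_i$ be the rank of $E_{m_i}$, and put $d=\sum r_i$. Let $X^d$ be the $d$-fold fiber product of $X$ over $Y$. Let $\nu:X'\to X^d$ be a resolution of its main component that is an isomorphism on the general fiber $F^d$. We denote the projections from $X^d$ or $X'$ to $X$ by $q_1,\dots,q_d$.

Let $Y_1$ be the open set over which $p$ is flat and the $E_{m_i}$ are locally free. Its complement has codimension at least two. Over $Y_1$, the scheme $X^d$ is an integral local complete intersection with $\omega_{X^d/Y}=\bigotimes q_a^*\omega_{X/Y}$. There we have
\begin{equation}\label{trace}
\nu_*\omega_{X'}^{\otimes\ell}\subset\omega_{X^d}^{\otimes\ell}\qquad(\ell\geq1),
\end{equation}
because the canonical sheaf of the normalization is the pullback of $\omega_{X^d}$ times the conductor, and the conductor lies in $\cO_{X^d}$.

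For a local frame $(s_\alpha)$ of $E_{m_i}$, consider the determinant $\det\bigl(s_\alpha(x_\gamma)\bigr)$, where $x_1,\dots,x_{r_i}$ are points of one fiber of $p$. Raise it to the power $m_0/m_i$ and take the product over $i$, using disjoint groups of variables. Over $Y_1$ this defines a nonzero section of $m_0\sum q_a^*D-p'^*\lambda$. Let $\Gamma$ be the closure in $X'$ of its zero divisor, and put
\[
\Delta'=\sum q_a^*\Delta+\frac1k\Gamma .
\]
A product of klt pairs is klt, so $\Delta'$ is klt on the general fiber when $k$ is a large multiple of $m_0$. Over $Y_1$ we have
\[
jk(K_{X'/Y}+\Delta')\sim jkK_{X'/Y}+\sum q_a^*(jk\Delta+jm_0D)-jp'^*\lambda .
\]
By \eqref{trace}, the sheaf $E'\otimes\cO_Y(j\lambda)$ is contained in the direct image of $\cO_{X^d}(\sum q_a^*(nD))$, with equality at the generic point. By flat base change and the projection formula, this direct image equals $E_n^{\otimes d}$ on the part of $Y_1$ where $E_n$ is locally free.
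\end{proof}

\section{Appendix}

For completeness we prove the two known statements used above. The arguments for the first are those of \cite{BP10} and \cite{HPS18}.

\begin{proof}[Proof of Theorem \ref{pos}]
(i) On the simultaneous log resolution, the integrand of $\|s\|^{2/m}$ is locally $|g|^{2/m}\prod|x_i|^{-2a_i}$, where $a_i<1$ and $g$ is holomorphic in all variables. Dominated convergence shows that $\|\cdot\|$ is continuous, and hence so is $e^\beta$. Since $|s|^2\leq\|s\|^2e^\beta$, we have
\[
|s|^2e^{-\varphi_L}\leq\|s\|^{2-2/m}\,|s|^{2/m}e^{-\varphi_\Delta}.
\]
This gives $|s|_h\leq\|s\|$ and, by dominated convergence again, the continuity of $h$.

\smallskip
(ii) Assume that $\|s\|=1$, and write $I(S)=\av_B\|S\|^{2/m}$. Extend $s$ over a slightly larger ball, and multiply by a high power of a holomorphic function that equals $1$ at $y$ and vanishes on the complement of $Y_0$. This gives an extension $S_0$ with $I(S_0)<\infty$. Apply Theorem \ref{OT}(a) with the weight $(1-\frac1m)\log|S_0|^2+\varphi_\Delta$ on $L$. By H\"older's inequality, the resulting extension $S_1$ satisfies $I(S_1)\leq I(S_0)^{1-1/m}$. Iterating, we get extensions $S_k$ with $\limsup I(S_k)\leq1$. By the mean value inequality, a bound on $I(S)$ bounds $S$ on compact subsets of $p^{-1}(B)$. Montel's theorem and Fatou's lemma now give the required $S$.

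\smallskip
(iii) Let $x\in X_y$ with $y\in Y_0$. Choose $s$ with $\|s\|=1$ and $\beta(x)=\log|s(x)|^2$, and extend it by (ii). For any local holomorphic section $\sigma$ of $p$ through $x$,
\[
\beta(x)\leq\av_B\log|S\circ\sigma|^2\leq\av_B(\beta\circ\sigma)+\av_B\log\|S\|^2\leq\av_B(\beta\circ\sigma).
\]
So $\beta$ is subharmonic or identically $-\infty$ on discs transverse to the fibers. By the continuity of $e^\beta$, the same holds on all discs in $p^{-1}(Y_0)$. If we use balls of a fixed radius, the bound on $S$ noted in (ii) shows that $\beta$ is bounded above near every point of $X$. Hence $\beta$ extends as a psh weight.

\smallskip
(iv) By (iii), Theorem \ref{OT}(a) applies to $\varphi_L$. Thus every $s\in E_y$ has an extension $S$ with $\av_B|S|_h^2\leq|s|_h^2$. Take $|s|_h=1$ and balls of a fixed radius. Since $\varphi_L$ is locally bounded above, $S$ is uniformly bounded on compact subsets of $p^{-1}(B)$. By the open mapping theorem for Fr\'echet spaces, its coefficients in a local frame of $E$ are uniformly bounded on a smaller ball. This is the lower bound for $h$.

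Let $e$ be a local generator of $\det E$, and put $\psi=-\log|e|_h^2$. Extend an orthonormal basis of $E_y$ to sections $S_1,\dots,S_r$ as above, and write $S_1\wedge\dots\wedge S_r=ge$. The inequalities of Hadamard and Jensen give
\[
\psi(y)=\log|g(y)|^2\leq\av_B\log|g|^2\leq\av_B\psi+\sum_i\av_B\log|S_i|_h^2\leq\av_B\psi .
\]
So $\psi$ is psh on $Y_0$. The lower bound for $h$ lets us extend it to the locally free locus of $E$, and it then extends across the remaining set of codimension two. If $\psi$ is pluriharmonic on $B\subset Y_0$, all these inequalities are equalities. Then the $S_i$ are orthogonal and of constant length $1$ on $B$, so $h$ is flat.
\end{proof}

\begin{lemma}\label{surf}
Let $Y$ be a smooth projective surface with $\kappa(Y)\geq0$, and let $P\not\equiv0$ be a nef $\bQ$-divisor with $P^2=P\cdot K_Y=0$. Then $P$ is numerically a positive multiple of the fiber of an elliptic fibration.
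\end{lemma}

\begin{proof}
We use the classification of surfaces \cite{BHPV}. The divisor $K_Y$ is the sum of the pullback of the nef canonical divisor of the minimal model and an effective divisor containing every exceptional curve. So $P$ is orthogonal to these curves, and we may assume that $Y$ is minimal.

If $K_Y\not\equiv0$, the Hodge index theorem shows that $P$ is numerically proportional to $K_Y$, which is semiample. If $K_Y\equiv0$, a finite \'etale cover of $Y$ is a K3 or abelian surface. On such a surface every nef class is represented by a semiample $\bQ$-divisor, and the pushforward of this divisor to $Y$ is semiample. In both cases $P$ is numerically equivalent to a semiample $\bQ$-divisor. Since $P^2=0$ and $P\not\equiv0$, this divisor defines a fibration onto a curve. The general fiber has genus one by adjunction.
\end{proof}

\end{document}
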